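# Large deviations for the empirical distribution of branching random walks in a space-time random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a supercritical branching random walk on $\mathbb Z^d$, $d\ge3$, whose offspring laws are i.i.d. in space and time. In weak disorder, its rescaled empirical distribution converges to the standard Gaussian measure $\nu$. We prove a full large deviation principle for this convergence in the whole weak disorder phase. The speed is $\log n$, and the rate of a measure is $\kappa$ times the number of Gaussian components that must be mixed with $\nu$ to obtain it. Here $\kappa=\frac d2(p-1)-1$, where $p$ is the critical moment exponent of the associated directed polymer. When $\kappa>0$, the probability that a set carries more than its Gaussian share is of exact order $n^{-\kappa}$, in the Schröder and Böttcher cases alike. The same theorems hold for the endpoint distribution of the directed polymer.

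## 1 Introduction and main results

### 1.1 Branching random walk in random environment and its empirical distribution

On the scale $\sqrt n$, the $n$-th generation of a supercritical branching random walk is asymptotically Gaussian [1]. Louidor and Perkins [11] asked how likely it is that a set $A$ carries a fraction $\nu(A)+\Delta$ of the particles instead of $\nu(A)$. With bounded steps and at least two children per particle (the Böttcher case), the probability is doubly exponentially small [11, 12].

Chen and He [3] allowed single children (the Schröder case) and found decay like $e^{-c\sqrt n}$ or $e^{-cn}$, depending on $A$ and $\Delta$. They also treated Weibull and Gumbel steps in the Böttcher case. Zhang [17] studied heavy tails. Zhang and Zhu [18] recently proved a large deviation principle for the fraction of particles in $A$ on a regular tree with Weibull steps.

In all these works, disjoint subtrees are independent. We study the question in the standard model without this independence, where particles at the same place and time share a random offspring law.

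Let $d\ge3$, and let $(\pi_{t,x})_{t\ge1,x\in\mathbb Z^d}$ be i.i.d. random probability measures on $\{1,2,\dots\}$. Start with one particle at the origin. At time $t$, each particle makes a simple random walk step. On arriving at $x$, it is replaced by $k$ particles with probability $\pi_{t,x}(k)$. These choices are independent given the environment, and $\mathbb P$ averages over both the environment and the particles.

Let $Z_n$ be the counting measure of generation $n$. For a measure $f$ on $\mathbb Z^d$, write $|f|$ for its mass and $[f]$ for its image under $x\mapsto x\sqrt{d/n}$. The rescaled empirical distribution is
$$\bar Z_n=[Z_n]/|Z_n|.$$
Put $m_{t,x}=\sum_kk\,\pi_{t,x}(k)$, $m=\mathbb Em_{t,x}$ and $\omega_{t,x}=m_{t,x}/m$. We assume that
$$\mathbb E\sum_kk^r\pi_{t,x}(k)<\infty\ \text{ for all }r,\qquad \omega_{t,x}\text{ is not a.s. constant}.\tag{1.1}$$
In particular $m>1$. Let $P$ be the transition matrix of the simple random walk, and $P_t(x)=P^t(0,x)$. Given the environment, $Z_t$ has mean $m^tU_t$, where $U_0=\delta_0$ and
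$$U_t(x)=\omega_{t,x}\,(U_{t-1}P)(x).\tag{1.2}$$
The martingale $W_t=|U_t|$ is the partition function of the directed polymer with weights $\omega$. We assume *weak disorder*:
$$W_\infty:=\lim_tW_t>0\quad\text{a.s.}\tag{1.3}$$
Under (1.3), the polymer endpoint distribution $\mu_n=[U_n]/W_n$ converges to $\nu$ in probability [4]. For the corresponding theorem on $\bar Z_n$, see [16, 5]. Local limit theorems [14, 7, 10] and the size of typical fluctuations [6] are also known. To our knowledge, the probability that this central limit theorem fails has not been determined for either model.

### 1.2 Main results

Define
$$p=\sup\Big\{q:\sup_t\mathbb EW_t^q<\infty\Big\},\qquad \kappa=\frac d2(p-1)-1.$$
Junk and Lacoin [8] proved that $1+2/d\le p<\infty$, so $0\le\kappa<\infty$.

Let $\mathcal P$ be the space of probability measures on the one-point compactification $\mathbb R^d\cup\{\infty\}$, with the weak topology. It is compact, and we fix a compatible metric $\operatorname{dist}$. Let $\gamma_{x,v}$ be the Gaussian law with mean $x$ and covariance $v\,\mathrm{Id}$. By convention $\gamma_{x,0}=\delta_x$ and $\gamma_{\infty,v}=\delta_\infty$. For $k\ge0$, define the compact set
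$$\mathcal M_k=\Big\{a_0\nu+\sum_{i=1}^ka_i\gamma_{x_i,v_i}:\ a_i\ge0,\ \sum_{i=0}^ka_i=1,\ x_i\in\mathbb R^d\cup\{\infty\},\ v_i\in[0,1]\Big\}.$$
With $\inf\emptyset=\infty$ and $0\cdot\infty=0$, put
$$I(\mu)=\kappa\cdot\inf\{k:\mu\in\mathcal M_k\}.$$

**Theorem 1.1 (Large deviation principle).** *Assume (1.1) and (1.3). For every Borel set $\Gamma\subset\mathcal P$,*
$$-\inf_{\Gamma^\circ}I\le\liminf_{n\to\infty}\frac{\log\mathbb P(\bar Z_n\in\Gamma)}{\log n}\le\limsup_{n\to\infty}\frac{\log\mathbb P(\bar Z_n\in\Gamma)}{\log n}\le-\inf_{\overline\Gamma}I.$$

**Theorem 1.2 (Exact order).** *Assume in addition that $\kappa>0$.*

1. *If $\Gamma$ is open and meets $\mathcal M_1$, then $\liminf_n n^\kappa\,\mathbb P(\bar Z_n\in\Gamma)>0$.*
2. *If $\Gamma$ is closed and $\nu\notin\Gamma$, then $\limsup_n n^\kappa\,\mathbb P(\bar Z_n\in\Gamma)<\infty$.*

For the event studied in [11, 3], this gives the following answer.

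**Corollary 1.3.** *Assume (1.1) and (1.3). Let $A\subset\mathbb R^d$ be Borel with $\nu(A)>0=\nu(\partial A)$, and let $0<\Delta<1-\nu(A)$. Then*
$$\mathbb P\big(\bar Z_n(A)-\nu(A)\ge\Delta\big)=n^{-\kappa+o(1)}.$$
*If $\kappa>0$, this probability lies between $cn^{-\kappa}$ and $Cn^{-\kappa}$ for large $n$. Moreover, conditionally on the event, $\operatorname{dist}(\bar Z_n,\mathcal M_1)\to0$ in probability.*

Indeed, $\{\mu:\mu(A^\circ)>\nu(A)+\Delta\}$ is open and contains a Dirac mass, while $\{\mu:\mu(\bar A)\ge\nu(A)+\Delta\}$ is closed and excludes $\nu$. The conditional statement follows because $I\ge2\kappa$ outside $\mathcal M_1$.

**Theorem 1.4 (Directed polymers).** *Let $(\omega_{t,x})$ be i.i.d., positive and non-constant, with mean one and all moments finite. Suppose that they are bounded away from zero or lognormal, and that (1.3) holds. Then Theorems 1.1 and 1.2 and Corollary 1.3 hold with $\mu_n$ in place of $\bar Z_n$.*

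**Remark 1.1.** Arbitrarily weak randomness of the offspring means makes the decay polynomial, even if the number of children is bounded. The exponent does not depend on $A$ or $\Delta$. It depends on the offspring laws only through their means, so the Schröder and Böttcher cases no longer differ.

**Remark 1.2.** If $\operatorname{Var}\omega$ is small, then $(W_t)$ is bounded in $L^2$ and $\kappa\ge d/2-1$. For weights proportional to $e^{\beta\eta_{t,x}}$, the range $\kappa>0$ extends beyond the $L^2$ threshold. It covers all $\beta<\beta_c$ when $\eta$ takes finitely many values. At a finite critical point $\beta_c$, weak disorder holds and $\kappa=0$; see [7, 9]. There Theorem 1.1 says that every nonempty open set has probability $n^{-o(1)}$.

**Remark 1.3.** We compactify $\mathbb R^d$ because exponential tightness fails, as Corollary 1.3 shows when $A$ is the complement of a large ball. We do not prove that the normalized probabilities in Theorem 1.2 converge.

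The exponent has a simple explanation. At a bulk point, $U_t(x)/W_t$ is roughly $n^{-d/2}$ times a copy of $W_\infty$. It is therefore of order one with probability about $n^{-pd/2}$. There are $n^{1+d/2}$ such points, and a macroscopic atom at time $sn$ spreads into a Gaussian of variance $1-s$.

The proof rests on Lemma 2.3, which says that (1.2) follows the heat flow unless a large atom appears. For the lower bounds we create atoms and then adjust their masses. For the upper bounds we show, by coarse graining, that separate atoms are paid for separately and contribute only nonnegative components.

Several ideas come from earlier work. We use the tail estimates of [8]. Junk [6] used rare high peaks to study typical fluctuations, and the factorization in Lemma 4.1 is a quantitative form of the one in [14, 7]. Rate functions that count big jumps are known for heavy-tailed random walks [13].

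Section 2 collects preliminary estimates and reduces all the theorems to Proposition 2.5, which concerns (1.2). Section 3 proves the large deviation principle and Section 4 the exact order. Two moment bounds are proved in the Appendix.

Positive constants $c,C$ may change from line to line. A quantity is *negligible* if it is $O(n^{-r})$ for every $r$, and an event is negligible if its probability is. We write $\|X\|_q$ for the $L^q(\mathbb P)$ norm, $|\sigma|$ for the total variation of a measure, and $|f|_\infty$ for the largest atom of $f$.

## 2 Preliminary results

From now on $\omega$ is as in Theorem 1.4. The weights of the branching random walk qualify, since $\omega\ge1/m$.

We run (1.2) from arbitrary finitely supported $f\ge0$, writing $\mathbb P_f$ or $U^f$. The superscript $0$ means $f=\delta_0$. Let $\mathcal F_t$ be generated by the weights up to time $t$, and put
$$\xi_t=U_t-U_{t-1}P,\qquad J_t=\sum_x(U_{t-1}P)(x)^2.$$
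Then
$$U_t=fP^t+\sum_{s=1}^t\xi_sP^{t-s}.\tag{2.1}$$
Ordered by time and then by site, the $\xi_s(x)$ are martingale differences, and $\|\xi_s(x)\|_q\le2\|U_s(x)\|_q$. For $q>1$ write $\bar q=q\wedge2$. By Burkholder's inequality, martingale differences $X_i$ satisfy
$$\Big\|\sum_iX_i\Big\|_q^{\bar q}\le C_q\sum_i\|X_i\|_q^{\bar q}.\tag{2.2}$$

For $1\le T\le t$, let $B(z)=B^T_{t,x}(z)$ be the value at $(t,x)$ of the solution started from $\delta_z$ at time $t-T$. The measure $B$ is independent of $\mathcal F_{t-T}$. By time reversal it has the law of $\omega'\,U^{\delta_x}_{T-1}P$, where $\omega'$ is an independent weight. With $b(s,\cdot)=BP^{t-T-s}$, (2.1) gives, for $0\le u\le t-T$,
$$U_t(x)=\sum_wU_u(w)b(u,w)+\sum_{u<s\le t-T}\sum_w\xi_s(w)b(s,w).\tag{2.3}$$

For a finite signed measure $\sigma$ on $\mathbb R^d$, define
$$\|\sigma\|=|\sigma(\mathbb R^d)|+\int|\hat\sigma(\lambda)|(1+|\lambda|)^{-d-2}\,d\lambda.$$
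Inside this norm, a measure $f$ on $\mathbb Z^d$ always stands for $[f]$. We use four elementary properties.

* **(N1)** We have $\|\sigma\|\le C|\sigma|$, and convolution with a probability measure does not increase the norm. The laws of two random vectors $X,X'$ are at distance at most $C\,\mathbb E|X-X'|$. In particular $\|fP^t-f\|\le C|f|\sqrt{t/n}$.
* **(N2)** For $t\le n$, $\|fP^t-[f]*\gamma_{0,t/n}\|\le C|f|n^{-1/4}$. Indeed, the Fourier multipliers differ by at most $\min(2,C|\lambda|^4/n)$.
* **(N3)** Fix a smooth $\chi$ with $1_{\{|z|\le1\}}\le\chi\le1_{\{|z|\le2\}}$, and put $\chi_{x,r}=\chi((\cdot-x)/r)$. For $r\le1$, $\|\chi_{x,r}\sigma\|\le Cr^{-d-2}\|\sigma\|$. This follows from the convolution formula and $1+|\lambda-\lambda'|\le(1+|\lambda|)(1+|\lambda'|)$. Similarly, $|\int\varphi\,d\sigma|\le C_\varphi\|\sigma\|$ for $\varphi\in C_c^\infty$. Hence $\operatorname{dist}(\mu,\mu')\to0$ uniformly as $\|\mu-\mu'\|\to0$.
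* **(N4)** If $\rho$ has a bounded density and $\|f-\rho\|\le\varepsilon\le1$, then $[f]$ gives mass at most $C_\rho\varepsilon^{1/4}$ to every ball of radius $\varepsilon$. To see this, use (N3) with $r=\varepsilon^{1/(2d+4)}$.

Let $\mathcal I_n$ be the set of probability measures on the even sites $x$ with $|x|\le n^{1/3}$.

**Lemma 2.1.**

1. *For $u\ge1$, each of $\mathbb P(W^0_\infty>u)$, $\mathbb P(\sup_tW^0_t>u)$ and $\mathbb P(\sup_t|U^0_t|_\infty>u)$ lies between $cu^{-p}$ and $Cu^{-p}$.*
2. *The following hold uniformly in $f\in\mathcal I_n$. The variables $1/W_t$ are tight, and $\mathbb E_f|W_\infty-W_t|\to0$ as $t\to\infty$. For $s\in(0,1]$ and $t=\lfloor sn\rfloor$, $\|U_t/W_t-\gamma_{0,s}\|\to0$ in probability.*

*Proof.* Part 1 is [8, Theorem 2.1]. For $f=\delta_0$, part 2 follows from [4, Theorem 1.2 and Proposition 3.1]. By uniform integrability and linearity, $\mathbb E_f|W_\infty-W_t|$ and $\mathbb E_f\|U_t-W_t\gamma_{0,s}\|$ then tend to zero uniformly. Markov's inequality for $\sum_xf(x)1\{W_t^{\delta_x}<2\delta\}$ gives $\mathbb P_f(W_t<\delta)\le2\,\mathbb P(W^0_t<2\delta)$. ∎

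The next lemma is proved in the Appendix.

**Lemma 2.2.** *Suppose $\kappa>0$.*

1. *For $1<q<p$, $\|U^0_t(x)\|_q\le C_q(1+\sqrt t+|x|)^{-d}$.*
2. *For every $r>0$, $\mathbb E_fW_t^{-r}\le C_r$, uniformly in $t$ and in probability measures $f$.*

By part 1 and convexity, if $|f|=1$, $1<q<p$ and $\alpha>1$, then
$$\sup_x\|U^f_t(x)\|_q\le C(1+t)^{-d/2},\qquad\sum_x\|U^f_t(x)\|_q^\alpha\le C(1+t)^{-(\alpha-1)d/2}.\tag{2.4}$$

We now compare $U$ with the heat flow. Put $D_t=\|U_t-fP^t\|$ and $M_s=\max_{t\le s}|U_t|_\infty$.

**Lemma 2.3.**

1. *For all $K,\varepsilon>0$ there is $a>0$ such that $\mathbb P_f(\max_{t\le n}D_t>\varepsilon)\le\varepsilon$ for all $n$, whenever $|f|\le K$ and $|f|_\infty\le a$.*
2. *Suppose $\kappa>0$. There is $K_0$ such that, for $r\ge1$, $0<\varepsilon\le1$, $s\le n$ and $|f|\le2$,*
$$\mathbb P_f\Big(\max_{t\le s}D_t>\varepsilon\Big)\le C_r\,\varepsilon^{-K_0r}\,\mathbb E_f(1\wedge M_s)^r.$$

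*Proof. Step 1.* We first show that, for $|f|\le3$, $0<\delta\le1$, $r\ge2$ and any stopping time $\tau\le n$,
$$\mathbb P_f\Big(\max_{t\le\tau}D_t>\delta\Big)\le C_r\delta^{-r-2}\,\mathbb E_f\Big(\sum_{t\le\tau}J_t\Big)^{r/2}.\tag{2.5}$$
For $t\le u\le n$, let $N^u_t=\sum_{s\le t\wedge\tau}\xi_sP^{u-s}$. At each frequency, its Fourier transform is a martingale in $t$. Given $\mathcal F_{s-1}$, the $s$-th increment is a linear combination of the independent variables $\omega_{s,x}-1$. The squared moduli of the coefficients sum to at most $J_s1_{\{s\le\tau\}}$. The Burkholder–Rosenthal inequality, followed by Minkowski's inequality in the frequency, gives
$$\mathbb E_f\max_{t\le u}\|N^u_t\|^r\le C_r\,\mathbb E_f\Big(\sum_{t\le\tau}J_t\Big)^{r/2}.$$
Choose at most $C\delta^{-2}$ values of $u$ so that each interval $[t,t+c\delta^2n]$, $t\le n$, contains one. Suppose that all the corresponding $\|N^u_t\|$ are at most $\delta/2$. For $t\le\tau\wedge u$ we have $N^u_t=(U_t-fP^t)P^{u-t}$. Hence $W_t\le4$ for $t\le\tau$, and (N1) gives $D_t\le\delta$ if $c$ is small. This proves (2.5).

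*Step 2: part 1.* By scaling, assume $|f|\le1$ and $\varepsilon\le1$. Let $\tau=n\wedge\inf\{t:W_t>4\}$ and $X=W_\tau-|f|$. Then $\mathbb EX^2=\operatorname{Var}(\omega)\,\mathbb E\sum_{t\le\tau}J_t$. Since $|X|\le4+|W_\tau-W_{\tau-1}|$ and $J_t\le16$ for $t\le\tau$,
$$\mathbb EX^4\le C+C\,\mathbb E\sum_{t\le\tau}J_t^2\le C+C\,\mathbb EX^2.$$
Thus $\mathbb EX^4\le C$. The field $(W_T^{\delta_x})_x$ has a finite range of dependence, so for every $T$,
$$\mathbb E|X|\le\mathbb E_f\big|W_\infty-|f|\big|\le\mathbb E|W^0_\infty-W^0_T|+C_T|f|_\infty^{1/2}.$$
By Hölder's inequality, $\mathbb EX^2\to0$ uniformly as $|f|_\infty\to0$. Since $\tau<n$ forces $D_\tau>1$, part 1 follows from (2.5).

*Step 3: the evolution before a large atom appears.* Suppose $\kappa>0$. Choose $1+2/d<q_1<q<p\wedge2$, and define $q_2>1$ by $1/q_1+1/q_2=1+1/q$. Put $c_0=(1-1/q_2)/2$. If $|g|\le4$ and $|g|_\infty\le a\le1$, then Lemma 2.2(1) and Young's inequality give
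$$\mathbb E_g\sum_tJ_t^{q/2}\le\sum_{t,x}\|U^g_t(x)\|_q^q\le C\|g\|_{\ell^{q_2}}^q\sum_t(1+t)^{-(q_1-1)d/2}\le Ca^{2c_0q}.$$
Let $\sigma(a)=\inf\{t\ge0:|U_t|_\infty>a\}$ and $\tau=n\wedge\sigma(a)\wedge\inf\{t:W_t>4\}$. The variables $X_t=J_t^{q/2}1_{\{t\le\tau\}}$ are predictable. By the Markov property, $\mathbb E[\sum_{s\ge t}X_s\mid\mathcal F_{t-1}]\le Ca^{2c_0q}$. Expanding over ordered times gives
$$\mathbb E\Big(\sum_tX_t\Big)^k\le k!\,(Ca^{2c_0q})^k.$$
As $(\sum_{t\le\tau}J_t)^{1/2}\le(\sum_tX_t)^{1/q}$, we may use (2.5) with $\delta=a^{c_0}$ and arbitrarily high moments. For $|f|\le3$, $W_\tau>4$ forces $D_\tau>1$. So for every $r$,
$$\mathbb P_f\Big(\max_{t\le n\wedge\sigma(a)}D_t>a^{c_0}\Big)\le C_ra^r.\tag{2.6}$$

*Step 4: part 2.* Assume $f\ne0$. Put $a_i=2^{-i}$ and $\sigma_i=\sigma(a_i)$. Then $\sigma_{i+1}\le\sigma_i$, and $\sigma_i=0$ for large $i$. Let $i_0$ be minimal with $\sum_{i\ge i_0}a_i^{c_0}\le\varepsilon$, so that $a_{i_0}\ge c\varepsilon^{1/c_0}$.

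Say that level $i$ *fails* if $\sigma_{i+1}\le s$, $W_{\sigma_{i+1}}\le3$, and
$$\|U_t-U_{\sigma_{i+1}}P^{t-\sigma_{i+1}}\|>a_i^{c_0}\quad\text{for some }t\in[\sigma_{i+1},\sigma_i\wedge s].$$
If $\sigma_{i_0}>s$ and no level $i\ge i_0$ fails, then downward induction on $i$ and (N1) give $D_t\le\varepsilon$ for all $t\le s$. By (2.6) and the strong Markov property, the probability in part 2 is therefore at most
$$\mathbb P_f(M_s>a_{i_0})+C_r\sum_{i\ge i_0}a_i^{r+1}\,\mathbb P_f(M_s>a_{i+1}).$$
Markov's inequality finishes the proof, with $K_0=1/c_0$. ∎

The branching noise can be removed after a short initial period.

**Lemma 2.4.** *Let $s=2\lfloor n^{1/4}\rfloor$. Let $\widetilde U$ be the value at time $n$ of the solution of (1.2) started from $Z_s/|Z_s|$ at time $s$. Then the event*
$$\big\{|\widetilde U|\ge1/n,\ \ \|\bar Z_n-\widetilde U/|\widetilde U|\,\|>1/n\big\}$$
*is negligible.*

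*Proof.* Let $\theta=1-\mathbb E\pi_{t,x}(1)>0$. Given the past, the fraction of particles that have at least two children has mean $\theta$. It is therefore at least $\theta/2$ with probability at least $\theta/2$. The population never decreases, so $|Z_s|\ge e^{cs}$ outside an event of probability $Ce^{-cs}$.

Let $K_t$ be the linear map by which (1.2) carries time $t$ to time $n$. Given the environment, $(m^{s-t}Z_tK_t)_{s\le t\le n}$ is a martingale. Its increment at time $t$ is a sum of conditionally independent centred terms, one for each particle of generation $t-1$.

Fix $q\in(1,p\wedge2)$. The map $K_t$ is independent of the process and the environment up to time $t$. Hence, given $Z_0,\dots,Z_{t-1}$, the total variation of each term has $q$-th moment at most $Cm^{q(s-t)}$. Applying (2.2) at each frequency gives
$$\mathbb E\Big[\Big\|\frac{m^{s-n}Z_n}{|Z_s|}-\widetilde U\Big\|^q\,\Big|\,Z_s\Big]\le C|Z_s|^{1-q}\sum_{t>s}m^{-(q-1)(t-s)}\le C|Z_s|^{1-q}.$$
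So the norm on the left is at most $n^{-3}$ outside a negligible event, and the lemma follows. ∎

Call a measure *$k$-generic* if it has the form
$$\mu=\frac{\nu+\sum_{i=1}^ky_i\gamma_{x_i,1-s_i}}{1+\sum_{i=1}^ky_i},\qquad y_i>0,\quad x_i\in\mathbb R^d,\quad0<s_1<\dots<s_k<1.$$

**Proposition 2.5.** *Fix $k\ge0$ and $\varepsilon>0$. The following hold for large $n$, uniformly in $f\in\mathcal I_n$.*

* **(A)** *If $\mu$ is $k$-generic, then $\mathbb P_f(\|\mu_n-\mu\|\le\varepsilon,\ W_n\ge1/n)\ge n^{-k\kappa-\varepsilon}$.*
* **(B)** *If $\kappa>0$, then $\mathbb P_f(\operatorname{dist}(\mu_n,\mathcal M_k)\ge\varepsilon)\le n^{-(k+1)\kappa+\varepsilon}$.*
* **(C)** *If $\kappa>0$ and $k=1$, the probability in (A) is at least $cn^{-\kappa}$.*
* **(D)** *If $\kappa>0$, then $\mathbb P_f(\|\mu_n-\nu\|\ge\varepsilon)\le Cn^{-\kappa}$.*

This proposition implies all the theorems. The $k$-generic measures are dense in $\mathcal M_k$, the union of the $\mathcal M_k$ is dense in $\mathcal P$, and disjoint closed subsets of $\mathcal P$ are at positive distance. Taking $f=\delta_0$ therefore gives Theorem 1.4.

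For $\bar Z_n$, use Lemma 2.4 and apply the proposition with $n-s$ in place of $n$ and $f=Z_s/|Z_s|\in\mathcal I_{n-s}$. The change of scale moves measures by $o(1)$ in $\operatorname{dist}$, uniformly. In the upper bounds, $\{|\widetilde U|<1/n\}$ is negligible by Lemma 2.2(2).

## 3 Proof of Theorem 1.1: the large deviation principle

### 3.1 Lower bound

Here $\kappa=0$ is allowed. Fix $x_0\in\mathbb R^d$ and a finite positive combination $\rho$ of nondegenerate Gaussian laws. Call $f$ *$(\varepsilon,a)$-ready* if $\|f-\rho\|\le\varepsilon$ and $[f]$ has an atom of mass at least $a$ within distance $\varepsilon$ of $x_0$.

We first show that a small atom can be given any prescribed mass, at a cost independent of $n$.

**Lemma 3.1.** *For all $y,\varepsilon>0$ there is $\varepsilon_1>0$ with the following property. For each $a>0$ there are $T,c>0$ such that, for large $n$ and every $(\varepsilon_1,a)$-ready $f$,*
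$$\mathbb P_f\big(\|U_t-(\rho+y\delta_{x_0})*\gamma_{0,t/n}\|\le\varepsilon\ \text{ for all }T\le t\le n\big)\ge c.$$

*Proof.* In this proof, $o(1)$ refers to $n\to\infty$ followed by $\varepsilon_1\to0$. Choose $0<b_-<1<b_+$ in the support of $\omega$. Choose $T$ with $ab_+^T\ge y$ and $T^{-d/2}\le\varepsilon_1$.

Let $x$ be the site of the atom. By the pigeonhole principle there is $R\ge0$, bounded independently of $n$ and $f$, such that
$$f(\{z:R<|z-x|\le R+2T\})\le\varepsilon_1(2b_+)^{-T}.$$
Write $f=f_1+f_2+f_3$ for the parts on the inner ball, on this annulus, and beyond it. By (N4), $|f_1|=o(1)$ and $|f|_\infty=o(1)$. In particular $a\le|f_1|\le y$.

We prescribe weights in the cylinder $\{1,\dots,T\}\times\{|z-x|\le R+T\}$. Up to time $T$, paths from $f_1$ stay in this cylinder and paths from $f_3$ avoid it.

Choose $0\le i<T$ so that $w=|f_1|b_-^ib_+^{T-1-i}$ satisfies $wb_-\le y\le wb_+$. Prescribe the constant $b_-$ on $i$ of the first $T-1$ time slices and $b_+$ on the others. Then $U^{f_1}_{T-1}P$ has mass $w$ and atoms at most $CwT^{-d/2}\le C\varepsilon_1$. On the last slice, start with $b_-$ everywhere and switch the sites to $b_+$ one at a time. At some stage $|U_T^{f_1}|=y+O(\varepsilon_1)$, and we keep that pattern.

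Let $E$ be the event that each weight in the cylinder is within a factor $1\pm\varepsilon_1/T$ of its prescribed value. Its probability is bounded below independently of $n$ and $f$. On $E$, the measure $U_T^{f_1}$ is within $o(1)$ of $y\delta_{x_0}$ and has atoms $o(1)$. Given $E$, the mean of $|U^{f_2}_T|$ is at most $\varepsilon_1$. The measure $U_T^{f_3}$ is independent of $E$, and by Lemma 2.3(1) it is within $o(1)$ of $\rho$ with probability $1-o(1)$.

Using (N4) again, we find that with conditional probability at least $1/2$,
$$\|U_T-\rho-y\delta_{x_0}\|=o(1),\qquad|U_T|_\infty=o(1).$$
Now apply Lemma 2.3(1) and (N2) from time $T$. ∎

Next we create the small atom.

**Lemma 3.2.** *Let $\ell=\lceil(\log n)^2\rceil$. For every $\varepsilon\in(0,1)$ there are $\delta,a>0$ such that, for large $n$ and $\|f-\rho\|\le\delta$,*
$$\mathbb P_f\big(U_t\text{ is }(\varepsilon,a)\text{-ready for some }t\le\ell\big)\ge n^{-\kappa-1-\varepsilon}.$$

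*Proof.* Put $p'=p+\varepsilon/d$. By Lemma 2.1(1), we can fix $A\ge2$ and $T$ so that
$$\varsigma=\inf\{t:|U^0_t|_\infty\ge A\}\quad\text{satisfies}\quad\theta:=\mathbb P(\varsigma\le T)\ge A^{-p'}.$$
Consider the sites $x$ with $f(x)\ge n^{-d}$ whose rescaled position is within $\varepsilon/2$ of $x_0$. There are at most $Cn^{d/2}$ of them. For small $\delta$ they carry mass at least $c$ by (N3), and $|f|_\infty\le1$ by (N4). By Jensen's inequality, those in some residue class modulo $\ell$ form a set $\mathcal X$ with
$$S:=\sum_{x\in\mathcal X}f(x)^{p'}\ge c\,\ell^{-d}n^{-(p'-1)d/2}=c\,\ell^{-d}n^{-\kappa-1-\varepsilon/2}.\tag{3.1}$$

Let $a\le1$. For $x\in\mathcal X$, move a pointer $(t,z)$, initially at $(0,x)$, by the following rules. Write $v=U_t(z)$.

1. If $v\ge a$, stop with success, and call the current time $\tau$.
2. Otherwise, if $U_t(z')\ge2v$ for some $|z'-z|\le2T$, move to $(t,z')$.
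3. Otherwise make a *trial*: look at $\varsigma$ in the environment shifted to $(t,z)$. If $\varsigma>T$, stop with failure. If $\varsigma\le T$, move to a site at time $t+\varsigma$ where the solution started from $\delta_z$ is at least $A$.

Each move at least doubles $v$, and each successful trial multiplies it by at least $A$. So the procedure lasts at most $C\log n$ units of time and uses only weights within distance $C\log n$ of $x$. The number $N_x$ of trials is at most $1+\log_A(1/f(x))$.

Put $L_x=\theta^{-N_x}1_{\{\text{success}\}}$. These variables are independent for $x\in\mathcal X$, have mean one, and satisfy $L_x\le A^{p'}f(x)^{-p'}$. Under $\mathbb Q_x=L_x\mathbb P$, each trial is conditioned to succeed given the past.

Let $f_x$ be the restriction of $f$ to $\{|z-x|\le\ell\}$. We bound the $\mathbb Q_x$-mean of $|U^{f_x}_\tau|$. During a trial, mass starting farther than $2T$ from the pointer does not meet the weights that determine the trial, so its mean is conserved. The remaining mass is at most $Cv$, because rule 2 did not apply. By optional stopping, its mean is multiplied by at most $1/\theta$. The values of $v$ at the trials sum to at most $2a$. Hence
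$$\mathbb E_{\mathbb Q_x}|U_\tau^{f_x}|\le|f_x|+Ca\le C(\delta^{1/4}+a).$$

Up to time $C\log n$, the solution $U^{f-f_x}$ is independent of $L_x$. If $\delta$ is small, Lemma 2.3(1) shows that it stays within $\varepsilon/2$ of $f-f_x$ with probability at least $3/4$. So for small $\delta$ and $a$, the event $G_x$ that the procedure succeeds and $U_\tau$ is $(\varepsilon,a)$-ready has $\mathbb Q_x(G_x)\ge1/4$.

Finally, $X=\sum_{x\in\mathcal X}f(x)^{p'}L_x1_{G_x}$ satisfies $\mathbb EX\ge S/4$ and $\mathbb EX^2\le A^{p'}S+S^2$. Thus $\mathbb P(X>0)\ge c\min(S,1)$, and (3.1) concludes the proof. ∎

**Lemma 3.3.** *For $y,\varepsilon>0$ and $s\in(0,1)$, there is $\delta>0$ such that, for large $n$, $\|f-\rho\|\le\delta$ and $|t-sn|\le1$,*
$$\mathbb P_f\big(\|U_t-(\rho+y\delta_{x_0})*\gamma_{0,s}\|\le\varepsilon\big)\ge n^{-\kappa-\varepsilon}.$$

*Proof.* Take $\varepsilon_1<\min(1,\varepsilon/2)$ from Lemma 3.1 with tolerance $\varepsilon/2$. Then take $\delta',a$ from Lemma 3.2 with tolerance $\varepsilon_1$. Let $\tau$ be the first time at which $U$ is $(\varepsilon_1,a)$-ready.

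For small $\delta$, Lemma 2.3(1) shows that, with probability at least $3/4$, $\|U_u-\rho\|\le\delta'$ for all $u\le\delta n$. For $u+\ell\le\delta n$, the Markov property at time $u$ therefore gives
$$\mathbb P_f(u\le\tau\le u+\ell)\ge\big(\tfrac34-\mathbb P_f(\tau\le\delta n)\big)\,n^{-\kappa-1-\varepsilon_1}.$$
Summing over multiples $u$ of $\ell+1$ yields $\mathbb P_f(\tau\le\delta n)\ge c\,\ell^{-1}n^{-\kappa-\varepsilon/2}$. Apply Lemma 3.1 at time $\tau$. The delay $\tau$ changes the target measure by at most $C\sqrt\delta$. ∎

*Proof of (A).* The case $k=0$ follows from Lemma 2.1(2). For $k\ge1$, the same lemma shows that, with probability at least $1/2$, at time $\lfloor s_1n\rfloor$ the mass is at least $c$ and the normalized solution is as close as we wish to $\gamma_{0,s_1}$. Divide the solution by this mass.

Put $s_{k+1}=1$. Apply Lemma 3.3 on each interval $[\lfloor s_in\rfloor,\lfloor s_{i+1}n\rfloor]$, with $x_0=x_i$, $y=y_i$ and
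$$\rho=\gamma_{0,s_i}+\sum_{j<i}y_j\gamma_{x_j,s_i-s_j}.$$
Choosing the tolerances backwards from $i=k$, and using the Markov property, proves (A). ∎

### 3.2 Upper bound

For the rest of the paper $\kappa>0$. Here and in Section 4, $U$ starts from $f\in\mathcal I_n$. All bounds are uniform in $f$, and we drop it from the notation.

Fix $\eta\in(0,1/10)$ with $q=p-\eta>1+2/d$. Put
$$N=\lfloor n^\eta\rfloor,\qquad t_j=\lfloor jn/N\rfloor,\qquad L=\lceil n^{1/2-\eta/4}\rceil.$$
Tile $\mathbb Z^d$ by cubes $Q$ of side $L$, and keep those meeting $\{|x|\le\sqrt n\log n\}$. Let $Q^+$ be the $L$-neighbourhood of $Q$. A *box of index* $j\in\{1,\dots,N-1\}$ is a set $R=(t_{j-1},t_{j+1}]\times Q^+$. For large $n$ there are at most $n^{d\eta}$ boxes, and each meets a bounded number of others.

Let $x_R$ be the rescaled centre of $Q$, and put $\gamma^R=\gamma_{x_R,1-t_{j+1}/n}$. By (N1),
$$\|\gamma^R-\gamma^{R'}\|\le Cn^{-\eta/4}\quad\text{if }R\cap R'\ne\emptyset.\tag{3.2}$$
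Let $V^R$ solve (1.2) from $1_QU_{t_{j-1}}$ at time $t_{j-1}$, with the weights outside $R$ replaced by zero. Define
$$\beta_R=V^R_{t_{j+1}}-1_{Q^+}\big(V^R_{t_j}P^{t_{j+1}-t_j}\big).$$
Call $R$ *bad* if $\|\beta_R\|>n^{-2\eta}\big(|V^R_{t_{j-1}}|+|V^R_{t_j}|\big)$. Only the second half of the box is tested. The first half lets an arbitrary input spread out.

**Lemma 3.4.** *There is $C_0$, independent of $\eta$, such that for each $k$ and large $n$,*
$$\mathbb P(\text{there are }k\text{ pairwise disjoint bad boxes})\le n^{-k(\kappa-C_0\eta)}.$$

*Proof.* Condition on the weights outside $R$. If $V^R_{t_{j-1}}=0$, the box is not bad. Otherwise normalize this input to have mass one.

The probability that a simple random walk moves distance $L$ within $t_{j+1}-t_{j-1}$ steps is negligible. By first moments, up to an error $1/n$ and a negligible event, we may therefore omit $1_{Q^+}$ and replace $V^R$ by the unrestricted solution $V$, using fresh weights outside $R$.

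Apply Lemma 2.3(2) at time $t_j$ to $V_{t_j}/(1+|V_{t_j}|)$, with $r=q$ and $\varepsilon=n^{-2\eta}/2$. By (2.4), the conditional probability that $R$ is bad is, up to a negligible term, at most
$$Cn^{2\eta K_0q}\sum_{t\ge t_j-t_{j-1}}t^{-(q-1)d/2}\le n^{-\kappa+C_1\eta},$$
with $C_1$ independent of $\eta$.

Given pairwise disjoint boxes, let $R$ be one of largest index. Whether another box $R'$ is bad depends only on the weights in $R'$ and on those before $R'$ starts. None of these lies in $R$. By induction, $k$ disjoint boxes are all bad with probability at most $(2n^{-\kappa+C_1\eta})^k$. A union bound finishes the proof. ∎

Put $W_j^*=\max_{0\le i\le j}W_{t_i}\ge1$. For $\zeta>0$, let $\mathcal G_\zeta$ be the event on which the following hold.

* For each $j$, the measure $U_{t_{j+1}}-U_{t_j}P^{t_{j+1}-t_j}-\sum_{R\text{ of index }j}\beta_R$ has total variation at most $1/n$.
* The measure $U_{t_1}$ gives mass at most $1/n$ to $\{|x|>2L\}$.
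* For each $j$, $W_j^*\le n^\zeta W_{t_j}$.

The complement of $\mathcal G_\zeta$ is negligible. For the first two conditions this follows from first moments and Gaussian tail bounds for the walk. For the third it follows from Lemma 2.2(2) and the Markov property.

On $\mathcal G_\zeta$, summing over the boxes that are not bad and using (N1) and (N2), we obtain
$$\|U_{t_1}-W_{t_1}\gamma_{0,t_1/n}\|\le Cn^{-\eta/4}W_1^*,\tag{3.3}$$
$$\Big\|U_{t_{j+1}}-[U_{t_j}]*\gamma_{0,(t_{j+1}-t_j)/n}-\sum_{R\text{ bad of index }j}\beta_R\Big\|\le Cn^{-2\eta}W^*_j.\tag{3.4}$$
The measures $\beta_R$ are signed. The next lemma shows that they still produce a nonnegative mixture.

**Lemma 3.5.** *For each $K\ge1$ there is $\zeta\in(0,\eta/4)$ with the following property. On $\mathcal G_\zeta$, if there are at most $K$ bad boxes, then*
$$\Big\|\mu_n-a_0\nu-\sum_{R\text{ bad}}a_R\gamma^R\Big\|=o(1)$$
*for some nonnegative coefficients with sum one. The bound $o(1)$ is deterministic.*

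*Proof.* Put $\sigma_j=[U_{t_j}]/W_N^*$, a positive measure of mass at most one. We construct $\rho_j$ with $\|\sigma_j-\rho_j\|\le e_j$. It will be a nonnegative combination of $\gamma_{0,t_j/n}$ and of the laws $\gamma_{x_R,(t_j-t_{i+1})/n}$, where $R$ is bad of index $i<j$.

By (3.3) we can start with $e_1=Cn^{-\eta/4}$. Given $\rho_j$, put $\rho'=\rho_j*\gamma_{0,(t_{j+1}-t_j)/n}$. If no box of index $j$ is bad, take $\rho_{j+1}=\rho'$ and $e_{j+1}=e_j+Cn^{-2\eta}$.

Otherwise, put $r=e_j^{1/(2K(d+2))}$ and $\varphi=\prod_R(1-\chi_{x_R,r})$, with the product over the bad boxes of index $j$. Since $r\gg n^{-\eta/4}$, the function $\varphi$ vanishes on the supports of the corresponding $[\beta_R]$. By (3.4) and (N3),
$$\|\varphi\sigma_{j+1}-\varphi\rho'\|\le Cr^{-K(d+2)}e_j=Ce_j^{1/2}.$$
The positive measure $(1-\varphi)\sigma_{j+1}$ is within $Cr$ of a nonnegative combination of the $\delta_{x_R}$.

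Finally, for each component $\gamma_{x,v}$ of $\rho'$, the measure $\varphi\gamma_{x,v}$ is within $C\sqrt r$ of a nonnegative multiple of $\gamma_{x,v}$. If $v\ge r$, this holds because $\varphi$ removes mass at most $Cr^{d/2}$. If $v<r$, it holds because $\varphi\gamma_{x,v}$ and $|\varphi\gamma_{x,v}|\,\gamma_{x,v}$ are both within $C\sqrt r$ of $|\varphi\gamma_{x,v}|\,\delta_x$.

This constructs $\rho_{j+1}$ with $e_{j+1}=C\sqrt r$. There are at most $K$ steps of this kind, and the other steps add at most $Cn^{-\eta}$ in total. So $e_N\le n^{-c}$ for large $n$, with $c=c(K,\eta)>0$. Take $\zeta<\min(c,\eta/4)$ and divide by $|\sigma_N|\ge n^{-\zeta}$. The coefficients then sum to $1+o(1)$ and can be normalized. ∎

*Proof of (B).* Suppose that there are no $k+1$ pairwise disjoint bad boxes. A maximal disjoint family of bad boxes has at most $k$ members, and every bad box meets one of them. In particular the number of bad boxes is bounded. On $\mathcal G_\zeta$, Lemma 3.5 and (3.2) then give $\operatorname{dist}(\mu_n,\mathcal M_k)=o(1)$. Lemma 3.4, with $\eta$ small, proves (B). ∎

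## 4 Proof of Theorem 1.2: the exact order

In this section $r=p+1$, $h=\lfloor n^{1/3}\rfloor$ and $\overleftarrow W_{t,x}=|B^h_{t,x}|$. Put
$$\mathcal E_{t,x}=U_t(x)-P_t(x)\,W_h\overleftarrow W_{t,x},\qquad\Omega_\delta=\{(t,x):t\le n,\ t+d|x|^2\ge\delta n\}.$$

**Lemma 4.1.** *For large $n$, the following hold.*

1. *$\mathbb P(\overleftarrow W_{t,x}>u)\le Cu^{-p}$ for all $u>0$, and $\mathbb P(\overleftarrow W_{t,x}>u)\ge cu^{-p}$ for $1\le u\le n^d$.*
2. *For $n/(\log n)^2\le t\le n$ and all $x$ and $s$, $\mathbb E(1\wedge|\mathcal E_{t,x}|/W_s)^r\le Cn^{-pd/2-c}$.*
3. *For $\delta>0$ and $h\le s\le n/(\log n)^3$,*
$$\sum_{(t,x)\in\Omega_\delta}\mathbb E\big(1\wedge U_t(x)/W_s\big)^r\le C_\delta\,n^{-\kappa}.$$

*Proof.* Below, $q<p$ is close to $p$, and the exponents $c>0$ can be kept fixed as $q\uparrow p$.

(1) The variable $\overleftarrow W_{t,x}$ has the law of $\omega'W^0_{h-1}$, so Lemma 2.1(1) gives the upper bound. By (2.2) and (2.4), $\|W^0_\infty-W^0_{h-1}\|_q\le Cn^{-c}$. If $q$ is close enough to $p$, it follows that $\mathbb P(|W^0_\infty-W^0_{h-1}|>u)=o(u^{-p})$, uniformly in $1\le u\le n^d$. Lemma 2.1(1) now gives the lower bound.

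(2) Use (2.3) with $u=T=h$. Its first sum equals
$$\sum_{w,z}U_h(w)\,P_{t-2h}(z-w)\,B(z).$$
Here $|z-w-x|\le3n^{1/3}$, and $z-w$ has the parity of $x$. The local limit theorem for the simple random walk gives $|P_{t-2h}(z-w)-P_t(x)|\le Cn^{-d/2-1/7}$. So this sum differs from $P_t(x)W_h\overleftarrow W_{t,x}$ by at most $Cn^{-d/2-1/7}$ in $L^q$.

For the second sum, time reversal and conditional Jensen give $\|b(s,w)\|_q\le C\|U^0_{t-s}(w-x)\|_q$. Its terms are martingale differences once $B$ is included in the filtration. Apply (2.2) and split the sum at time $t/2$. In each half, use the first bound of (2.4) on the factor with the longer time span, and the second bound on the other factor. The $\bar q$-th power of the $L^q$ norm is then at most
$$C\,t^{-\bar qd/2}\sum_{i\ge h}i^{-(\bar q-1)d/2}.$$
Thus $\|\mathcal E_{t,x}\|_q\le Cn^{-d/2-c}$. For $q'<q$, Hölder's inequality and Lemma 2.2(2) bound the expectation in (2) by $C\|\mathcal E_{t,x}\|_q^{q'}$. Take $q'$ close enough to $p$.

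(3) Suppose $(t,x)\in\Omega_\delta$, and either $t<n/(\log n)^2$ or $|x|>\sqrt n\log n$. Then $\mathbb EU_t(x)$ is negligible, and the summand is at most $(\mathbb EU_t(x)\,\mathbb EW_s^{-1})^{1/2}$. Only polynomially many summands are nonzero, so these points can be ignored.

At the other points, $\overleftarrow W_{t,x}$ is independent of $W_h/W_s$, and $\mathbb E(W_h/W_s)^p\le C$ by Lemma 2.2(2). Since $r>p$, parts (1) and (2) bound the summand by $CP_t(x)^p+Cn^{-pd/2-c}$. On $\Omega_\delta$ we have $P_t(x)\le C_\delta n^{-d/2}$, so the first terms sum to at most $C_\delta n^{-\kappa}$. The second terms sum to $o(n^{-\kappa})$. ∎

### 4.1 Lower bound

We prove (C) for $\mu=(\nu+y\gamma_{x_0,1-s})/(1+y)$. Let $\rho=\gamma_{0,s}$, and take $\varepsilon_1\le1$ from Lemma 3.1. Put $t_-=\lfloor sn\rfloor$ and $t_+=\lfloor(s+\delta)n\rfloor$. Choose $\delta<1-s$ so small that $\|gP^u-g\|\le\varepsilon_1/3$ whenever $|g|\le2$ and $u\le t_+-t_-$.

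Define $Y_t=U_t/W_h$ and
$$H=\{\|Y_{t_-}-\rho\|\le\varepsilon_1/3,\ W_h\ge n^{-1/2}\},\qquad\tau=\inf\{t\ge t_-:\|Y_t-\rho\|>\varepsilon_1\}.$$
By Lemma 2.1(2), $\mathbb P(H)\to1$. Note that $|Y_t|\le2$ for $t_-\le t<\tau$.

Fix $q\in(1+2/d,p)$. We claim that
$$\mathbb E\big[|Y_\tau|^q;\ H,\ \tau\le t_+\big]\le Cn^{-\kappa}.\tag{4.1}$$
Lemma 2.3(2), applied at time $t_-$, and Lemma 4.1(3) give $\mathbb P(H,\tau\le t_+)\le Cn^{-\kappa}$. To control the overshoot, put $\Delta_t=|Y_t|-|Y_{t-1}|$. On $\{t_-<t\le\tau\}$,
$$\mathbb E\big[|\Delta_t|^{2r}\mid\mathcal F_{t-1}\big]\le C|Y_{t-1}|_\infty^r\le C\sum_x(1\wedge Y_{t-1}(x))^r.$$
By Lemma 4.1(3), the expectations of the right side sum to at most $Cn^{-\kappa}$. Since $|Y_\tau|^q\le C(1+|\Delta_\tau|^{2r})$ on $H$, (4.1) follows.

Let $\mathcal W$ be the set of $(t,x)$ such that $t_-+h\le t\le t_+$, $P_t(x)>0$, and the rescaled position of $x$ is within $\varepsilon_1$ of $x_0$. It has at least $cn^{1+d/2}$ points, and $P_t(x)$ is of order $n^{-d/2}$ on it.

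For $a\in(0,1)$, let $X$ count the points of $\mathcal W$ with $Y_t(x)\ge a$. At these times $\overleftarrow W_{t,x}$ is independent of $H$. Parts (1) and (2) of Lemma 4.1 therefore give, for $n\ge n(a)$,
$$\mathbb E[X;H]\ge\sum_{(t,x)\in\mathcal W}\Big(\mathbb P(H)\,\mathbb P\big(P_t(x)\overleftarrow W_{t,x}>2a\big)-\mathbb P(|\mathcal E_{t,x}|>aW_h)\Big)\ge ca^{-p}n^{-\kappa},$$
with $c$ independent of $a$.

On the other hand, (2.4) shows that for every $g$,
$$\mathbb E_g\,\#\{(t,x):t\ge0,\ U_t(x)\ge a\}\le Ca^{-q}|g|^q.\tag{4.2}$$
Let $X'$ count only those points of $X$ with $t<\tau$. By (4.1), (4.2) and the strong Markov property,
$$\mathbb E[X';H]\ge(ca^{-p}-Ca^{-q})\,n^{-\kappa}.$$
As $q<p$, we can fix $a$ so that the right side is at least $n^{-\kappa}$. Applying (4.2) at the time $\sigma$ of the first point counted by $X'$ then gives $\mathbb P(H,X'\ge1)\ge cn^{-\kappa}$.

On this event, $Y_\sigma$ is $(\varepsilon_1,a)$-ready. By Lemma 3.1, with conditional probability at least $c$,
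$$\|Y_n-\nu-y\gamma_{x_0,1-s}\|\le\varepsilon+C\sqrt\delta.$$
Since $\varepsilon$ and $\delta$ can be taken arbitrarily small, and $W_n=W_h|Y_n|$, this proves (C). ∎

### 4.2 Upper bound

We use the boxes of Section 3.2, with $\eta$ so small that $2(\kappa-C_0\eta)>\kappa$. Outside an event of probability $o(n^{-\kappa})$, the event $\mathcal G_\zeta$ holds and any two bad boxes meet. We work on this event and suppose that $\|\mu_n-\nu\|\ge\varepsilon$. Constants may depend on $\varepsilon$.

*Step 1: some box away from the origin gains macroscopic mass.* By Lemma 3.5, there is a bad box $R_0$. With $\gamma=\gamma^{R_0}$, that lemma and (3.2) give
$$\mu_n-\nu=a(\gamma-\nu)+o(1),\qquad a\in[0,1].$$
Hence $a\ge c$ and $\|\gamma-\nu\|\ge\varepsilon/2$. By (N1), there is $\delta=\delta(\varepsilon)>0$ such that every bad box satisfies
$$[t_{j-1},t_{j+1}]\times Q^+\subset\Omega_\delta.\tag{4.3}$$
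Its index is at least $2$, since the cube of a bad box of index $1$ meets the support of $f$.

Put $y=\sum_{R\text{ bad}}\beta_R(\mathbb Z^d)$. Each $[\beta_R]$ has total variation at most $2W_N^*$ and is supported within $Cn^{-\eta/4}$ of $x_R$. Iterating (3.3) and (3.4) thus gives
$$\|U_n-W_{t_1}\nu-y\gamma\|\le Cn^{-\eta/4}W_N^*=o(W_n).$$
Taking total masses yields $W_{t_1}+y=(1+o(1))W_n$, and so $\mu_n-\nu=(y/W_n)(\gamma-\nu)+o(1)$. Therefore $y/W_n=a+o(1)$ and $y\ge cW_{t_1}$. The number of bad boxes is bounded, so one of them satisfies
$$|V^R_{t_{j+1}}|\ge c_1W_{t_1},\tag{4.4}$$
where $c_1\in(0,1)$ is a constant.

No box of index at most $j-2$ is bad, because it would be disjoint from $R$. So (3.3) and (3.4) give $\|U_{t_{j-1}}-W_{t_1}\gamma_{0,t_{j-1}/n}\|=o(W_{t_{j-1}})$. In particular $W_{t_{j-1}}\sim W_{t_1}$. By (4.3), the density of $\gamma_{0,t_{j-1}/n}$ is bounded on a ball of fixed radius around $x_R$. Using (N3) with a small fixed radius, we get for large $n$
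$$|V^R_{t_{j-1}}|=U_{t_{j-1}}(Q)\le\tfrac12c_1W_{t_1}.\tag{4.5}$$

*Step 2: summation over boxes.* Fix a box of index $j\ge2$ that satisfies (4.3). Let $V$ be the unrestricted solution started from $1_QU_{t_{j-1}}$ at time $t_{j-1}$, so that $V^R\le V\le U$. If (4.4) and (4.5) hold, the mass of $V/W_{t_1}$ rises from at most $c_1/2$ to at least $c_1$. By Lemma 2.3(2), this has probability at most
$$C\sum_{t=t_{j-1}}^{t_{j+1}}\sum_x\mathbb E\big(1\wedge V_t(x)/W_{t_1}\big)^r.$$
For $x\notin Q^+$ the mean of $V_t(x)$ is negligible, so these terms can be ignored, as in the proof of Lemma 4.1(3). For $x\in Q^+$ we use $V\le U$.

The sets in (4.3) have bounded overlap. Summing over boxes and applying Lemma 4.1(3) with $s=t_1$ gives the bound $Cn^{-\kappa}$. This proves (D) and completes the proof of Proposition 2.5. ∎

## Appendix: proof of Lemma 2.2

For $q<p\wedge2$, part 1 also follows from Junk's moment bound [7]. We need all $q<p$, so we give a direct proof. Part 2 adapts the concentration argument of Carmona and Hu [2].

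*Proof of part 1.* We may assume $q>1+2/d$. Put $F(t,x)=1+\sqrt t+|x|$. This function is subadditive, $P_t(x)\le CF(t,x)^{-d}$, and $\sum_{t,x}F(t,x)^{-d\bar q}<\infty$. We must bound the finite numbers
$$A_n=\max_{t\le n,\ x}F(t,x)^d\,\|U^0_t(x)\|_q$$
uniformly in $n$. For $B=B^T_{t,x}$, define
$$\varepsilon_T=\Big\|\Big(\sum_{u\ge0}\sum_w(BP^u)(w)^{\bar q}\Big)^{1/\bar q}\Big\|_q.$$
The double sum is at most
$$|B|^{\bar q}\sum_{u\ge0}\min\big(|B|_\infty/|B|,\ C(1+u)^{-d/2}\big)^{\bar q-1}.$$
This series is bounded. It tends to zero in probability as $T\to\infty$, because $|B|_\infty/|B|\to0$ in probability by Lemma 2.1(2) and (N4). Since $q<p$, the variables $|B|^q$ are uniformly integrable. Hence $\varepsilon_T\to0$.

For $T<t\le n$, use (2.3) with $u=0$, and apply (2.2) conditionally on $B$. The terms with $F(s,w)\ge F(t,x)/2$ contribute at most $C\varepsilon_TA_nF(t,x)^{-d}$ to the $L^q$ norm, with $C$ independent of $T$.

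The measure $B$ is supported within distance $T$ of $x$, so $b(s,w)\le C_T|B|F(t-s,x-w)^{-d}$. For $b(0,0)$ and for all the remaining terms, subadditivity bounds this by $C_T|B|F(t,x)^{-d}$. Separating the finitely many points with $F(s,w)\le R$, we obtain for every $R$
$$A_n\le C_{T,R}+A_n\Big(C\varepsilon_T+C_T\Big(\sum_{F(s,w)>R}F(s,w)^{-d\bar q}\Big)^{1/\bar q}\Big).$$
The constant $C_{T,R}$ also covers the times $t\le T$. Choose first $T$ and then $R$ so that the coefficient of $A_n$ is at most $1/2$. ∎

*Proof of part 2.* By Jensen's inequality, it suffices to take $f=\delta_0$. Fix $t$. For $i=(s,x)$ with $1\le s\le t$, let $v_i$ be the probability that the polymer of length $t$ visits $i$. Put $\alpha_i=v_i(1+|\log\omega_i|)$.

Then $W_t\alpha_i$ is a product of three independent factors: $(U_{s-1}P)(x)$, $\omega_i(1+|\log\omega_i|)$, and a copy of $W_{t-s}$. For $q\in(1+2/d,p\wedge2)$, (2.4) gives
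$$\mathbb E\Big(W_t^2\sum_i\alpha_i^2\Big)^{q/2}\le\sum_i\mathbb E(W_t\alpha_i)^q\le C.$$
Together with (1.3), this yields a constant $K$, independent of $t$, such that $\mathcal A=\{W_t\ge1/K,\ \sum_i\alpha_i^2\le K^2\}$ has probability at least $1/2$.

Let $\mathcal B=\{W_t\le e^{-u}/K\}$. For $\omega'\in\mathcal A$ and $\omega\in\mathcal B$, Jensen's inequality gives
$$u\le\log\frac{W_t(\omega')}{W_t(\omega)}\le\sum_iv_i(\omega')\,(\log\omega'_i-\log\omega_i).$$
If the weights are bounded away from zero, the right side is at most $C\sum_i\alpha_i(\omega')1_{\{\omega_i\ne\omega_i'\}}$. So every point of $\mathcal A$ is at convex distance at least $cu$ from $\mathcal B$. Talagrand's inequality [15, Theorem 4.1.1] gives $\mathbb P(\mathcal A)\mathbb P(\mathcal B)\le e^{-c^2u^2/4}$.

If the weights are lognormal, the same display shows that $\mathcal A$ and $\mathcal B$ are at Euclidean distance at least $u/K$ in the coordinates $\log\omega_i$, and Gaussian concentration applies.

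In both cases $\mathbb P(\mathcal B)\le Ce^{-cu^2}$ uniformly in $t$, which gives all negative moments. ∎
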